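\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\Gamma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\QHD}{\mathcal{QHD}}

\begin{document}

\title[A short proof of the Bhupal--Stipsicz theorem]
{Rational homology disk smoothings:\\ a short proof of the Bhupal--Stipsicz theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification, due to Bhupal and Stipsicz, of the
star-shaped resolution graphs which admit a rational homology disk smoothing or
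symplectic filling. The lattice embedding given by Donaldson's theorem is read as
a sequence of blow-ups of three concurrent lines, and a single correction term
removes the graphs which do not occur.
\end{abstract}
\maketitle

\section{Introduction}

A smoothing of a normal complex surface singularity is a \emph{rational homology
disk} ($\Q$HD) smoothing if its Milnor fibre has the rational homology of a
point. Only rational singularities can have one. The first examples are due to
Wahl \cite{W1}. Stipsicz, Szab\'o and Wahl \cite{SSW} classified, by a long
induction, the trees which pass the test of Donaldson's theorem, and found seven
families $\mathcal G,\cW,\cN,\cM,\mathcal A,\mathcal B,\mathcal C$. Starting from
this list, Bhupal and Stipsicz \cite{BS} settled the star-shaped case by a study
of pseudoholomorphic curves, carried out separately for nine subfamilies of
$\mathcal A\cup\mathcal B\cup\mathcal C$. Here we prove their theorem using
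neither the list nor the curves.

We first fix notation. All plumbing trees are negative definite trees of spheres.
The \emph{weight} $w(v)$ of a vertex is the negative of its framing, and a tree is
\emph{minimal} if all weights are at least $2$. The link $Y_\G$ of a singularity
with resolution graph $\G$ carries the Milnor fillable contact structure $\xi_\G$,
which depends only on $\G$ \cite{CNP}. We write a star-shaped tree by giving the
central weight and then the legs, read outwards. The symbol $2^k$ stands for $k$
entries equal to $2$, and $x,2^{-1},y$ stands for the single entry $x+y-2$. A
quadruple $(a,b,c;d)$ is \emph{Euclidean} if $(a,b,c)$ is a permutation of
$(3,3,3)$, $(2,4,4)$ or $(2,3,6)$, and $d=4$, $3$ or $2$, respectively.

\begin{defn}\label{d:list}
For $p,q,r\ge0$ and Euclidean $(a,b,c;d)$ consider the graphs
\begin{align*}
\cW(p,q,r)&=\bigl(4;\ [2^q,p+3],\ [2^r,q+3],\ [2^p,r+3]\bigr),\\
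\cN(p,q,r)&=\bigl(3;\ [2^q,3,2^{p-1},r+3],\ [p+2],\ [2^r,q+4]\bigr),\\
\cM(p,q,r)&=\bigl(2;\ [2^q,3,2^{r-1},3,2^{p-1},q+4],\ [p+2],\ [r+3]\bigr),\\
\cE^3_{abc}(q)&=\bigl(2;\ [2^q,d,q+c+1],\ [a],\ [b]\bigr),\\
\cE^4_{abc}(q)&=\bigl(3;\ [2^q,d,q+2],\ [a],\ [b],\ [c]\bigr).
\end{align*}
The first four rows form the set $\QHD^3$, and the last row forms $\QHD^4$.
\end{defn}

\begin{rem}
These are the sets of \cite[Figures 1 and 2]{BS}. In Figure~1 there, (a) is $\cW$,
(b)--(c) are $\cN$, (d)--(g) are $\cM$, and (h), (i), (j) are $\cE^3_{442}$,
$\cE^3_{362}$, $\cE^3_{263}$. The graphs $\cE^3_{333}(q)$, $\cE^3_{244}(q)$,
$\cE^3_{236}(q)$ are $\cM(1,q,0)$, $\cM(0,q,1)$, $\cM(0,q+1,0)$.
\end{rem}

\begin{thm}[{\cite[Theorem 1.4]{BS}}]\label{t:three}
Let $S$ be a normal surface singularity whose resolution graph $\G$ is a minimal
star-shaped tree with three legs. The following are equivalent.
\begin{enumerate}
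\item $S$ has a $\Q$HD smoothing.
\item $(Y_\G,\xi_\G)$ has a weak symplectic $\Q$HD filling.
\item $\G\in\QHD^3$.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Theorem 1.6]{BS}}]\label{t:four}
Let $\G$ be a minimal star-shaped tree with four or more legs and central weight
at least $3$. The following are equivalent.
\begin{enumerate}
\item Some singularity with resolution graph $\G$ has a $\Q$HD smoothing.
\item $(Y_\G,\xi_\G)$ has a weak symplectic $\Q$HD filling.
\item $\G\in\QHD^4$.
\end{enumerate}
\end{thm}

\begin{rem}
Our meaning of ``minimal'' is that of \cite{SSW}, and it is the hypothesis under
which the list of \cite{SSW} enters the proof in \cite{BS}. The wording ``minimal
good resolution graph'' in \cite[Theorem 1.4]{BS} could also be read as allowing
central weight $1$. Such a singularity is not rational, so (1) and (3) both fail
for it. We show in Section~\ref{s:one} that (2) can still hold, so
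Theorem~\ref{t:three} does not extend to that case.
\end{rem}

The main implication is $(2)\Rightarrow(3)$, and the idea is the following. A
filling embeds the $n$ vertices of $\G$ in $\Z^n$. We turn the matrix of the
embedding into a directed graph and treat it like the proximity relation between
infinitely near points. This exhibits $\G$ as a blow-up of three concurrent lines,
and gives every vertex but one a \emph{parent}. If the parent map has no cycle,
then an edge count leads directly to $\cW$, $\cN$ and $\cM$. If it has a cycle,
then $\G$ lies in $\mathcal A\cup\mathcal B\cup\mathcal C$ and the embedding is
explicit. The vanishing of one correction term then gives the inequality
\eqref{e:key}, which leaves only $\cE^3$, $\cE^4$ and three graphs with four
vertices. This inequality takes the place of all nine case studies in \cite{BS}.

Several ingredients are known. The embedding, and the shape of its vectors, come
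from \cite{SSW}. The way in which correction terms refine Donaldson's obstruction
is due to Greene and Jabuka \cite{GJ}, and is called cubiquity in \cite{GO}. The
closest recent work is that of Park and Shin \cite{PS}, who recover
$(1)\Leftrightarrow(3)$ by mainly algebro-geometric means. Their vanishing of
Riemann--Roch corrections is a holomorphic relative of Lemma~\ref{l:emb}(b) below.
It is derived from the structure theory of $\Q$HD smoothings, and so does not
address (2). For $(3)\Rightarrow(1)$ we use Pinkham's method, as do \cite{SSW,BS}.
The models for $\cW,\cN,\cM$ built on four lines are Wahl's (see \cite{SSW,W2}).
The elliptic surfaces which we use for $\cE^3$ and $\cE^4$ were related to $\cE^4$
in \cite{PS}. Graphs with several nodes are not considered here; by \cite{BPSS}
they admit no $\Q$HD smoothing.

Section~\ref{s:prelim} contains the arguments common to both theorems.
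Theorem~\ref{t:three} is proved in Section~\ref{s:three} and
Theorem~\ref{t:four} in Section~\ref{s:four}. The example in Section~\ref{s:one}
is independent of the proofs.

\section{Preliminaries}\label{s:prelim}

In Subsections \ref{ss:top}--\ref{ss:abc}, $\G$ is a minimal star-shaped tree with
$n$ vertices and at least three legs, and $X$ is a weak symplectic $\Q$HD filling
of $(Y,\xi)=(Y_\G,\xi_\G)$.

\subsection{Topological preliminaries}\label{ss:top}

\begin{thm}[Donaldson \cite{D}]\label{t:don}
The intersection form of a smooth, closed, oriented, negative definite
$4$-manifold is diagonalizable over $\Z$.\qed
\end{thm}

\begin{thm}[Ozsv\'ath--Szab\'o {\cite[Proposition 9.9]{OS1},
\cite[Corollary 1.5]{OS2}}]\label{t:os}
Let $W$ be the plumbing along a negative definite tree with $n$ vertices, at most
one of which has weight smaller than its valency. The correction term of a
spin$^c$ structure $\mathfrak t$ on $\partial W$ is the maximum of
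$(c_1(\mathfrak s)^2+n)/4$ over the extensions $\mathfrak s$ of $\mathfrak t$ to
$W$. It vanishes if $\mathfrak t$ extends over a rational homology disk.\qed
\end{thm}

We give $\Z^n$ the positive definite dot product, and put $K=(1,\dots,1)$ and
\[
\chi(x)=\tfrac12(x\cdot x+K\cdot x)=\sum_i\tfrac12x_i(x_i+1).
\]
Then $\chi(x+y)=\chi(x)+\chi(y)+x\cdot y$. Moreover, $\chi(x)=1$ exactly when one
coordinate of $x$ is $1$ or $-2$ and all the others are $0$ or $-1$.

\begin{lem}[Cf.\ \cite{SSW,GJ}]\label{l:emb}
The vertices of $\G$ can be realized as vectors in $\Z^n$ so that:
\begin{itemize}
\item[(a)] $v\cdot v=w(v)$ and $\chi(v)=1$ for every vertex, and for $v\ne v'$ the
product $v\cdot v'$ is $-1$ if $v,v'$ are adjacent and $0$ if not;
\item[(b)] for every $x\in\Z^n$ there is an integral combination $\lambda$ of the
vertices with $x+\lambda\in\{0,-1\}^n$.
\end{itemize}
\end{lem}

\begin{proof}
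Let $W$ be the plumbing, with the complex structure of the resolution. Both $W$
and $X$ have almost complex structures whose complex tangencies along $Y$ form
$\xi$. The number $c_1^2-2e-3\sigma$ (where $e$ is the Euler characteristic and
$\sigma$ the signature) depends only on $\xi$ \cite[Section 4]{G}. It equals $-2$
for $X$, and so $c_1(W)^2=-n$.

The two spin$^c$ structures agree on $Y$ and glue to a spin$^c$ structure
$\mathfrak s$ on $M=W\cup_Y(-X)$. By Theorem~\ref{t:don} and Poincar\'e duality we
identify $H_2(M)$ and $H^2(M)$, modulo torsion, with $\Z^n$, the intersection form
being minus the dot product. The vector $-c_1(\mathfrak s)$ has odd coordinates and
square $n$, so we may choose the signs of the basis to make it equal to $K$. The
adjunction formula reads $K\cdot v=2-w(v)$, and (a) follows.

Given $x$, twist $\mathfrak s$ so that $-c_1=K+2x$. The restriction of the new
structure to $Y$ extends over $X$. By Theorem~\ref{t:os} it has an extension to $W$
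with $c_1^2=-n$. Any two extensions differ by an element of
$H^2(W,Y)\cong H_2(W)$, so $K+2x+2\lambda$ has square $n$ for some
$\lambda\in H_2(W)$. All its coordinates are then $\pm1$, which is (b).
\end{proof}

\subsection{The arrow diagram}\label{ss:arrows}

A vertex has at most one positive coordinate, and this equals $1$. Two vertices
cannot have it in the same place, since their product would be positive. We can
therefore index the standard basis by the vertices in such a way that
\[
v=e_v-\sum_u m(v,u)\,e_u,\qquad m(v,u)\ge0 .
\]
Draw $m(v,u)$ \emph{arrows} from $v$ to $u$; loops are allowed. The \emph{degree}
$\deg u$ is the number of arrows with target $u$. A \emph{wedge at $u$} is an
unordered pair of distinct arrows with target $u$.

\begin{lem}\label{l:arrows}
\begin{itemize}
\item[(a)] Each vertex $v$ is the source of $w(v)-1\ge1$ arrows.
\item[(b)] One vertex, denoted $o$, has degree $0$ or $3$. All others have degree
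$1$ or $2$.
\item[(c)] To each wedge one can assign an arrow joining its two sources, called
its \emph{base}, so that distinct wedges have distinct bases and the arrows which
are not bases form exactly the edges of $\G$.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) is the equation $K\cdot v=2-w(v)$. As $\G$ is a tree, the vector
\begin{equation}\label{e:sum}
\sum_v v=\sum_u(1-\deg u)\,e_u
\end{equation}
has $\chi=n-(n-1)=1$, which gives (b). For $v\ne v'$ we have
\[
m(v,v')+m(v',v)-\sum_u m(v,u)m(v',u)=-v\cdot v',\qquad
m(v,v)-\sum_u\binom{m(v,u)}2=1-\chi(v)=0 .
\]
Each left side is the number of arrows joining two given vertices minus the number
of wedges with these sources. This proves (c).
\end{proof}

Fix a choice of bases, and let $u\ne o$. If $\deg u=1$, call the arrow into $u$
\emph{primary}. If $\deg u=2$ and the wedge at $u$ has base $v\to v'$, then the
arrows into $u$ are $v'\to u$ and $v\to u$. Call the first \emph{primary} and the
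second the \emph{successor} of the base (choosing arbitrarily if $v=v'$). In both
cases the source of the primary arrow is the \emph{parent} of $u$, and $u$ is its
\emph{child}.

An arrow has at most one successor and is the successor of at most one arrow. So
the arrows fall into \emph{strings} of consecutive successors, each linear or
cyclic. The following facts are immediate.
\begin{itemize}
\item The arrows of a string have a common source, and each target is the parent
of the next.
\item The first arrows of linear strings are the primary arrows and the arrows
into $o$.
\item The last arrows of linear strings are the edges of $\G$ and the bases of the
wedges at $o$. We write $\G^+$ for the graph which they form.
\end{itemize}
Divide the vertices into the connected \emph{classes} of the parent relation. The
class $R$ of $o$ is a tree with root $o$. Any other class contains exactly one
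cycle of the parent map, and is called \emph{periodic}. The targets of a string lie
in one class, and those of a cyclic string run around such a cycle.

\begin{lem}\label{l:basic}
\begin{itemize}
\item[(a)] A childless vertex is the source of an arrow into $o$ or of a cyclic
string.
\item[(b)] A periodic class contains both ends of the base of some wedge at $o$.
\item[(c)] $\deg o=3$.
\end{itemize}
\end{lem}

\begin{proof}
A childless vertex is the source of some arrow but of no primary arrow, which gives
(a). If $U$ is periodic, the strings starting with the primary arrows into $U$ end
in $|U|$ distinct edges of $\G^+$ with both ends in $U$. These cannot all belong to
the tree $\G$, and (b) follows. If $\deg o=0$, then by (b) there is no periodic
class, hence no cyclic string, and a childless vertex of $R$ contradicts (a).
\end{proof}

Let $\sigma_1,\sigma_2,\sigma_3$ be the strings starting with the three arrows into
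$o$, and let $A_1,A_2,A_3$ be their sources. For now these vertices may coincide
with each other or with $o$. The graph $\G^+$ consists of $\G$ and three further
edges $A_1A_2$, $A_2A_3$, $A_3A_1$, which we call the \emph{sides of the triangle}.

We now build $\G^+$ by blow-ups. Let $V$ be a set of vertices closed under taking
parents. Consider the graph formed by the arrows of linear strings which have target
in $V$ but no successor with target in $V$. Add to $V$ a new vertex $u$ whose parent
is in $V$. If $\deg u=1$, the graph acquires a leaf $u$ attached to the parent; this
is a \emph{vertex blow-up}. If $\deg u=2$, the base of the wedge at $u$, which is an
edge at the parent, is replaced by the two arrows into $u$; this is an \emph{edge
blow-up}.

Apply this from $V=\{o\}$ to $V=R$, but let the arrows of $\sigma_i$ start at a new
vertex $\ell_i$ in place of $A_i$. We begin with the star with centre $o$ and leaves
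$\ell_1,\ell_2,\ell_3$ (three concurrent lines, blown up once) and end with a tree
$T$. Give the four initial vertices weight $1$. As usual, a blow-up creates a vertex
of weight $1$ and raises the weights of its neighbours by $1$. Call the resulting
weights $w_T$. Then $w_T(\ell_i)$ is the length of $\sigma_i$, and $v\in R$ is
childless exactly when $w_T(v)=1$. By Lemma~\ref{l:arrows}(a), for $v\in R$,
\begin{equation}\label{e:weight}
w(v)=w_T(v)+\sum_{i:\,A_i=v}w_T(\ell_i)
+\#\{\text{arrows from $v$ in cyclic strings}\}.
\end{equation}

\subsection{The families $\mathcal A$, $\mathcal B$ and $\mathcal C$}\label{ss:abc}

In this subsection we assume that there is a periodic class $U$. The graphs in part
(c) below are, by definition, members of the families $\mathcal A,\mathcal B,
\mathcal C$ of \cite{SSW}.

\begin{prop}\label{p:periodic}
\begin{itemize}
\item[(a)] The only classes are $U=\{A_1,A_2,A_3\}$ and $R=\{u_0,\dots,u_l\}$, where
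$u_0=o$ and $u_i$ is the parent of $u_{i+1}$. The $A_i$ are distinct and have degree
$2$.
\item[(b)] Let $f_1,\dots,f_t$ be the parent cycle in $U$, indexed modulo $t$. The
arrows into $f_i$ come from $f_{i-1}$ and from $u_l$, and $u_l$ is the source of no
further arrows.
\item[(c)] For some Euclidean $(a,b,c;d)$, the graph $\G$ arises from
$(1;[a],[b],[c])$, with centre $o$, by the blow-ups creating $u_1,\dots,u_l$,
followed by changing the weight of $u_l$ from $1$ to $d$.
\end{itemize}
\end{prop}

\begin{proof}
By Lemma~\ref{l:basic}(b) we may assume $A_1,A_2\in U$. The only edges of $\G^+$
joining $U$ to its complement are the last arrows of those $\sigma_i$ with
$A_i\in U$. If $A_3\notin U$, there are two such edges and both are sides of the
triangle, so $\G$ is disconnected. Hence $U$ contains every $A_i$, and it is the only
periodic class.

By Lemma~\ref{l:basic}(a), each childless vertex of $R$ is the source of a cyclic
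string. Each $f_i$ receives at most one arrow which is not primary, so there is at
most one cyclic string, and its length is $t$. Thus $R$ has just one childless vertex
$u_l$. This gives the description of $R$, and (b).

The edges of $\G^+$ with target in $U$ arise by blow-ups from the $t$-gon of primary
arrows into the $f_i$. They form a graph with a single cycle, which must be the
triangle. A vertex blow-up would create a vertex lying, with all its descendants, off
this cycle. One of these vertices would be childless, contrary to
Lemma~\ref{l:basic}(a). So the triangle arises from the $t$-gon by $3-t$ edge
blow-ups, and (a) follows.

In particular $\G$ is the tree $T$, with $\ell_i=A_i$. For $t=3,2,1$ the numbers of
arrows from the three $A_i$ into $U$ are $(1,1,1)$, $(2,2,0)$, $(4,1,0)$. Adding
$1+w_T(\ell_i)$, which is $2$ before any blow-up, gives $w(A_i)$. Together with
\eqref{e:weight} this proves (c), with $d=t+1$.
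\end{proof}

Put $\mu(f_i)=1/t$, and for every other vertex put $\mu(v)=\sum_u m(v,u)\mu(u)$. This
defines positive numbers recursively: first for $u_l,\dots,u_0$, and then for the
remaining $A_i$, children before parents. Writing $\mu_i=\mu(u_i)$, we have
$\mu_0\ge\mu_1\ge\dots\ge\mu_l=1$. The next proof is the only place where
Lemma~\ref{l:emb}(b) is used.

\begin{prop}
We have
\begin{equation}\label{e:key}
\mu_0\le1+\sum_{i:\,\deg u_i=1}\mu_i .
\end{equation}
\end{prop}

\begin{proof}
The linear form $\varphi$ with $\varphi(e_u)=\mu(u)$ vanishes on every vertex other
than the $f_i$. Hence, by \eqref{e:sum},
\[
N:=-\varphi(f_1+\dots+f_t)=\sum_u(\deg u-1)\mu(u)>0 .
\]
Choose integers $\lambda_v$ with $y=e_{u_l}+\sum_v\lambda_v v\in\{0,-1\}^n$. The
coordinate of $y$ at $f_i$ is $\lambda_{f_i}-\lambda_{f_{i-1}}-\lambda_{u_l}$. These
$t$ numbers lie in $\{0,-1\}$ and have the integer mean $-\lambda_{u_l}$, so each
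equals the mean. Thus all $\lambda_{f_i}$ are equal to one integer $h$, and
$\varphi(y)=1-hN$. Since $-\sum_u\mu(u)\le\varphi(y)\le0$, we get $h\ge1$ and then
$N-1\le\sum_u\mu(u)$. That is, $\sum_u(\deg u-2)\mu(u)\le1$, which is \eqref{e:key}.
\end{proof}

\begin{lem}\label{l:tail}
\begin{itemize}
\item[(a)] The central vertex of $\G$ is $o$. There are four legs if $l\ge1$ and
$\deg u_1=1$, and three legs otherwise. If $\deg u_i=2$, then all later $u_j$ have
degree $2$.
\item[(b)] Suppose that $\mu_j=1$ and that $u_{j+1},\dots,u_l$ have degree $2$. Then
$u_j,\dots,u_{l-1}$ have weight $2$, and $u_{j+1},\dots,u_l$ arise by repeatedly
blowing up the edge between the newest vertex and one fixed neighbour of $u_j$.
\end{itemize}
\end{lem}

\begin{proof}
Edge blow-ups preserve valencies, and a vertex blow-up raises the valency of the
parent by one. A vertex of degree $2$ is created with valency $2$, so a child of
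degree $1$ would make it a second node. This gives (a). In (b) we have
$\mu_j=\dots=\mu_l=1$, so for $j\le i<l$ the only arrow from $u_i$ goes to $u_{i+1}$.
In particular the edge $u_iu_{i+1}$ is never blown up.
\end{proof}

\subsection{Smoothings of negative weight}

Let $\G$ be star-shaped with central weight $w_0$ and $s$ legs, whose
Hirzebruch--Jung continued fractions are $n_i/m_i$. The \emph{dual graph} $\G'$ has
central framing $w_0-s$ and legs $n_i/(n_i-m_i)$.

\begin{thm}[Pinkham \cite{P2}; see {\cite[Theorem 8.1]{SSW}}]\label{t:pink}
Suppose that $\G$ is the graph of a rational singularity, and that a smooth projective
rational surface $Z$ contains a normal crossing configuration of $b_2(Z)$ smooth
rational curves with graph $\G'$. Then some weighted homogeneous singularity with
resolution graph $\G$ has a $\Q$HD smoothing.\qed
\end{thm}

\begin{prop}\label{p:exist}
Every graph in $\QHD^3\cup\QHD^4$ is the resolution graph of a weighted homogeneous
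singularity with a $\Q$HD smoothing.
\end{prop}

\begin{proof}
By \cite[Section 5]{P1}, $\G$ is rational if $kw_0-\sum_i\lceil km_i/n_i\rceil\ge-1$
for all $k\ge1$. This is clear if $w_0\ge s$. Our other graphs have $w_0=s-1$ and two
legs of length one, so the left side is at least $k-2\lceil k/2\rceil\ge-1$.

It remains to find the configurations. Given a transverse intersection of curves $C$
and $C'$, blow up $k+1$ times over this point, always on the proper transform of $C'$,
and keep all exceptional curves but the last. We call this the \emph{cut} $(C,C';k)$.
It removes the intersection, attaches a chain $2^k$ to $C$, lowers $C^2$ by $1$ and
$(C')^2$ by $k+1$, and raises $b_2$ by one more than the number of curves.

Take four general lines $L_0,\dots,L_3$ in $\mathbb{CP}^2$. The following three cuts
give $b_2$ curves forming a star with centre $L_0$, of square $1$, $0$ and $-1$
respectively.
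\[
\begin{array}{c|l|l}
&\text{cuts}&\text{legs}\\ \hline
\cW&(L_1,L_2;p+1),\ (L_2,L_3;r+1),&[q+2,2^{p+1}],\ [r+2,2^{q+1}],\\
&(L_3,L_1;q+1)&[p+2,2^{r+1}]\\ \hline
\cN&(L_0,L_3;p+1),\ (L_3,L_1;r+1),&[q+2,p+2,2^{r+1}],\\
&(L_1,L_2;q+2)&[2^{p+1}],\ [r+2,2^{q+2}]\\ \hline
\cM&(L_0,L_3;p+1),\ (L_0,L_2;r+2),&[q+2,r+2,p+2,2^{q+2}],\\
&(L_3,L_1;q+2)&[2^{p+1}],\ [2^{r+2}]
\end{array}
\]
These are the dual graphs of the first three rows of Definition~\ref{d:list}.

For Euclidean $(a,b,c;d)$ there is a rational elliptic surface with singular fibres
$I_a,I_b,I_c,I_{d-1}$, a zero section $O$ and a section $P$ of order $\max(a,b,c)$
\cite{B,MP}. If a nonzero torsion section meets the component numbered $\kappa$ of a
fibre $I_\nu$, that fibre contributes $\kappa(\nu-\kappa)/\nu$ to the height formula
\cite[Theorem 8.6]{Sh}. The contributions add up to $2$ plus twice the intersection
number with $O$. Here they total less than $4$, so the section misses $O$ and the sum
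is $2$. In particular the numbers $\kappa$ detect the order of the section, and for
$P$ the sum must be $\frac23+\frac23+\frac23$, $\frac12+\frac34+\frac34$ or
$\frac12+\frac23+\frac56$. So $P$ and $O$ meet adjacent components of $I_a,I_b,I_c$,
and the same component $D$ of $I_{d-1}$.

Take $P$, the components of $I_a,I_b,I_c$ which miss $O$, and all of $I_{d-1}$. These
are $10=b_2$ curves. Make a cut with parameter $k$ at a node of $I_{d-1}$, with a
branch of $D$ in the role of $C'$. (If $d=2$, the first blow-up lowers $D^2$ from $0$
to $-4$.) We get $b_2-1$ curves forming a star with centre $P$, of square $-1$, and
legs
\[
[k+3,2^{d-3},3,2^k],\quad[2^{a-1}],\quad[2^{b-1}],\quad[2^{c-1}].
\]
Note that $[q+2,2^{d-3},3,2^k]$ is dual to $[2^q,d,k+2]$. For $k=q$, blowing down $O$
therefore gives the dual of $\cE^4_{abc}(q)$. For $k=q+c-1$, discard the last leg and
blow down the chain $[1,2^{c-1}]$ formed by $O$ and the components of $I_c$ which miss
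$P$. This raises $D^2$ by $c$ and gives the dual of $\cE^3_{abc}(q)$. In both cases the
number of curves is $b_2$, and Theorem~\ref{t:pink} applies.
\end{proof}

\section{Small Seifert singularities}\label{s:three}

Suppose that $\G$ is as in Subsections \ref{ss:top}--\ref{ss:abc}. We first treat
arrow diagrams without a periodic class. For these the number of legs need not be
assumed to be three.

\subsection{Graphs in $\cW$, $\cN$ and $\cM$}

\begin{prop}\label{p:wnm}
If there is no periodic class, then $\G$ is $\cW(p,q,r)$, $\cN(p,q,r)$ or
$\cM(p,q,r)$ for some $p,q,r\ge0$.
\end{prop}

\begin{proof}
Now $R$ contains every vertex, and $\G^+$ is obtained from $T$ by gluing each $\ell_i$
to $A_i$. By Lemma~\ref{l:basic}(a), every childless vertex is one of the $A_i$.

\smallskip\noindent\textbf{Step 1: there are no vertex blow-ups.}
Suppose that $\deg u=1$, and let $V$ consist of $u$ and its descendants. Then $V$ spans
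a subtree of $T$, joined to the rest by a single edge, which leads to the parent of $u$.
Let $\rho$ be the number of indices $i$ with $A_i\in V$. In $\G^+$ the set $V$ still
spans a tree, and it meets $|V|+\rho$ edges. We have $\rho\ge1$ since $V$ contains a
childless vertex, and $\rho\le2$ since a tree cannot contain the triangle. So $\rho+1$
sides of the triangle meet $V$, and only $|V|-1$ edges of $\G$ do. This is impossible,
because $\G$ is connected and $o\notin V$.

\smallskip\noindent\textbf{Step 2: the position of the triangle.}
By Step 1, $T$ is a star with centre $o$ and three legs, with ends
$\ell_1,\ell_2,\ell_3$. The valency of $v$ in $\G$ is its valency in $T$ minus the
number of $i$ with $A_i=v$. As $\G$ is connected and has a node, the $A_i$ are distinct
and different from $o$. Call a leg of $T$ \emph{trivial} if it consists of its end
alone. A nontrivial leg contains a childless vertex, hence some $A_i$.

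Each edge of $T$ has an inner end (nearer to $o$) and an outer end. Exactly three edges
have an $A_i$ as inner end, so these are the sides of the triangle. Hence the $A_i$ in
a nontrivial leg occupy the last places before its end. After gluing, each $A_i$ is also
the outer end of exactly one side. So the nontrivial legs are cyclically ordered, the
end of each being glued to the first $A_i$ of the next. The other $A_i$ are glued to the
ends of the trivial legs, which have weight $1$. By \eqref{e:weight}, $\G$ is obtained
from $T$ as follows.
\begin{itemize}
\item Each nontrivial leg is cut off after its first $A_i$, whose weight is raised by
the weight of the end of the cyclically preceding nontrivial leg.
\item Every other $A_i$ becomes a leg of length one, and its weight is raised by $1$.
\end{itemize}

\smallskip\noindent\textbf{Step 3: the weights.}
Consider a leg containing $j\ge1$ of the $A_i$. Number its vertices $0,1,2,\dots$ and
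its edges $1,2,\dots$ from the end towards $o$. Blowing up edge $i$ creates a vertex of
weight $1$ in place $i$. In our leg such vertices occur only in places at most $j$. Any
of them can be regarded as the last one created. If we blow down the one in the highest
place $i$, then weight $1$ occurs only in places at most $i$. By induction, the leg
arises from a trivial leg by blowing up edge $1$ some $x_1\ge1$ times, then edge $2$ some
$x_2\ge0$ times, and so on up to edge $j$.

The table lists the weights from $o$ to the end. Its first entry is the weight which $o$
would have if the other legs were trivial.
\[
\begin{array}{c|l|l}
j&(x_1,\dots,x_j)&\text{weights}\\ \hline
1&(q+1)&2,\,2^q,\,1,\,q+2\\
2&(q+2,\,p)&2,\,2^q,\,3,\,2^{p-1},\,1,\,p+1,\,q+3\\
3&(q+2,\,r+1,\,p)&2,\,2^q,\,3,\,2^{r-1},\,3,\,2^{p-1},\,1,\,p+1,\,r+2,\,q+3\\
3&(q+3,\,0,\,r)&2,\,2^q,\,3,\,2^{r-1},\,1,\,r+2,\,1,\,q+4
\end{array}
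\]
Here $p,r\ge0$, while $q\ge0$ in the first row and $q\ge-1$ in the others. Also
$x_1+\dots+x_j\ge j$.

Now apply Step 2. Three legs with $j=1$ give a graph $\cW(p,q,r)$. A leg with $j=2$,
together with a leg with $j=1$ and $x_1=r+1$, gives $\cN(p,q,r)$. The last two rows give
$\cM(p,q,r)$ and $\cM(0,q,r)$. If $q=-1$, the symbol $2^{-1}$ merges the central weight
with the following entry, and we obtain nothing new:
\[
\cM(p,-1,r)=\cN(p,r-1,0)\quad(p+r\ge1),\qquad
\cN(p,-1,r)=\cW(r,p-1,0)\quad(p\ge1).\qedhere
\]
\end{proof}

\subsection{Graphs in $\mathcal A$, $\mathcal B$ and $\mathcal C$}

\begin{prop}\label{p:three}
If there is a periodic class and $\G$ has three legs, then $\G\in\QHD^3$.
\end{prop}

\begin{proof}
By Lemma~\ref{l:tail}(a) no $u_i$ has degree $1$, so \eqref{e:key} gives $\mu_0=1$. If
$l=0$, then $\G=(d;[a],[b],[c])$, which is $\cW(0,0,0)$, $\cN(0,0,0)$ or $\cM(0,0,0)$. If
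$l=q+1\ge1$, then by Lemma~\ref{l:tail}(b) all $q+1$ blow-ups take place next to the same
leaf, say the one of weight $c$. Hence $\G=\cE^3_{abc}(q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:three}]
A Milnor fibre is a Stein filling of $(Y_\G,\xi_\G)$, so (1) implies (2).
Propositions~\ref{p:wnm} and~\ref{p:three} show that (2) implies (3). By Laufer's
classification \cite{L1} (see \cite[Section 1]{SSW}), the graphs in $\QHD^3$ are taut:
each belongs to only one singularity. Therefore (3) implies (1) by
Proposition~\ref{p:exist}.
\end{proof}

\section{Spherical Seifert singularities}\label{s:four}

With four or more legs, the same inequality determines the graph.

\begin{prop}\label{p:four}
If $\G$ is as in Theorem~\ref{t:four} and $(Y_\G,\xi_\G)$ has a weak symplectic $\Q$HD
filling, then $\G\in\QHD^4$.
\end{prop}

\begin{proof}
By Proposition~\ref{p:wnm} there is a periodic class, and by Lemma~\ref{l:tail}(a) there
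are four legs and $\deg u_1=1$. The arrows from $o$ form a single string
$o\to u_1,\ o\to u_2,\dots$, which has length $w(o)-1\ge2$. Hence $\deg u_2=2$, and $u_1$
is the only vertex of degree $1$. Now \eqref{e:key} gives
\[
\mu_1+\mu_2\le\mu_0\le1+\mu_1 .
\]
So $\mu_2=1$, and $o$ is the source of exactly two arrows. By Lemma~\ref{l:tail}(b),
$u_3,\dots,u_l$ arise by blow-ups next to a fixed neighbour of $u_2$. This neighbour is
not $o$, so it is $u_1$. Thus $o$ has weight $3$ and the fourth leg is $[2^q,d,q+2]$ with
$q=l-2$. That is, $\G=\cE^4_{abc}(q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:four}]
As before, the Milnor fibre gives $(1)\Rightarrow(2)$. Proposition~\ref{p:four} is
$(2)\Rightarrow(3)$, and Proposition~\ref{p:exist} gives $(3)\Rightarrow(1)$.
\end{proof}

\section{Central framing $-1$}\label{s:one}

We close by showing that minimality is needed in Theorem~\ref{t:three}. The singularity
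$x^2+y^3+z^7=0$ has minimal good resolution graph $(1;[2],[3],[7])$. Its link
$\Sigma(2,3,7)$ bounds a smooth rational homology disk \cite{FS}; the symplectic question
is among the cases left open in \cite{ACM}. The domain $V$ below is a free
$\Z/2$-quotient of one of the domains of Geiges \cite{Ge} and Mitsumatsu \cite{Mi};
compare also \cite{Hu}.

\begin{prop}
The Milnor fillable contact structure on $\Sigma(2,3,7)$ has a strong symplectic $\Q$HD
filling.
\end{prop}

\begin{proof}
On $[-1,1]\times\R^3$, with coordinates $(s,x_1,x_2,t)$, let
$\alpha=se^t\,dx_1+e^{-t}\,dx_2$. Then $d\alpha$ is symplectic, and the Liouville field
$2s\partial_s-\partial_t$ points outwards. Let $\tau=(1+\sqrt5)/2$, and let $\Z[\tau]$ act
on $(x_1,x_2)$ by translations through its two real embeddings. These translations and
the map
\[
(s,x_1,x_2,t)\mapsto(-s,\,-\tau^{-1}x_1,\,\tau x_2,\,t+\log\tau)
\]
preserve $\alpha$ and generate a free, proper, cocompact action. The quotient $V$ is a
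Liouville domain. It retracts onto the closed nonorientable $3$-manifold $\{s=0\}$, so
$e(V)=b_3(V)=0$.

Put $z_1=x_1+ie^{-t}$ and $z_2=x_2+ie^t$. This identifies $\partial V$ with the
hypersurface $\operatorname{Im}z_1\operatorname{Im}z_2=1$ in
$\mathbb H^2/(\Z[\tau]\rtimes\langle\tau^2\rangle)$, and $\ker\alpha$ with its complex
tangencies. So $\partial V$ is the contact link of the Hilbert modular cusp of
$\Q(\sqrt5)$. This cusp is resolved by a nodal rational curve of square $-1$, and is the
singularity of $x^2+y^3+z^7+\varepsilon xyz=0$ for $\varepsilon\ne0$ (see \cite{L2,K}).

That surface is smooth away from the origin. For small $\varepsilon$, its part $C$ between
a very small sphere and the unit sphere is a Stein cobordism from $\partial V$ to the
contact link $\Sigma(2,3,7)$. The Milnor numbers of the two singularities are $11$ and
$12$, so $e(C)=1$. Hence the filling $X=V\cup C$ has $e(X)=1$. Since $C$ consists of
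handles of index at most $2$, we have $b_3(X)=0$. As $\partial X$ is a homology sphere,
duality gives $b_1(X)=0$, and therefore $b_2(X)=0$.
\end{proof}

\end{document}
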